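\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lab}[1]{\widehat{d}[#1]}
\newcommand{\Q}{\mathcal{Q}}

\title{Breaking the Sorting Barrier for Directed Shortest Paths\\ without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duan, Mao, Mao, Shu and Yin proved that single-source shortest paths in a directed graph with non-negative real weights can be computed deterministically in $O(m\log^{2/3}n)$ time in the comparison-addition model. We give a short proof of their theorem. The algorithm is one loop around one priority queue, and its correctness rests on one invariant. With a better choice of its only parameter, it runs in $O(m\sqrt{\log n\log\log n})$ time.
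\end{abstract}

\section{Introduction}

The single-source shortest path problem (SSSP) asks for the distance from a source $s$ to each vertex of a directed graph with $n$ vertices, $m$ edges and non-negative real weights. Dijkstra's algorithm~\cite{Dij59} with a Fibonacci heap~\cite{FT87} takes $O(m+n\log n)$ time. It also sorts the vertices by distance, so a comparison-based algorithm can do better on sparse graphs only by giving up that order.

Duan, Mao, Mao, Shu and Yin~\cite{DMMSY25} were the first to achieve this for directed graphs, in $O(m\log^{2/3}n)$ time. Duan, Mao, Shu and Yin~\cite{DMSY26} lowered the bound to $O(m\sqrt{\log n}+\sqrt{mn\log n\log\log n})$, and Grishin and Zabokritskiy~\cite{GZ26} obtained $O(n\sqrt{\log n}(\log\log n)^{1/4})$ for $m=O(n)$.

These algorithms share one design, a recursion on bounded multi-source subproblems. Each call chooses pivots, keeps them in its own partial-sorting structure, and passes batches of them to lower calls. The size of a subproblem is not known in advance, so a call may have to stop early and hand unfinished work back to its parent. The proofs track shortest path trees through the complete and the interrupted calls, under a tie-breaking order on paths.

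\subsection{Our results}

We prove the main theorem of~\cite{DMMSY25} without this machinery.

\begin{theorem}\label{thm:main}
In the comparison-addition model, the distances from a source in a directed graph with non-negative real edge weights can be computed deterministically in $O(m\log^{2/3}n)$ time, and even in $O(m\sqrt{\log n\log\log n})$ time.
\end{theorem}

Both bounds are known; the contribution is the proof. It has no recursion on subproblems, no partial executions, no pivots or tree partitions, and no tie-breaking between paths. Its only outside tools are a binary heap and deterministic linear-time median selection~\cite{BFPRT73}. Remark~\ref{rem:dense} recovers the bound of~\cite{DMSY26} at every density. We do not match the bound of~\cite{GZ26}.

\paragraph{Technical Overview.}
Assume that the degrees are constant. Picture the tentative distances as heights, and ignore edge directions when speaking of connectivity. Dijkstra's algorithm keeps every vertex $v$ that needs scanning in its queue, so that the search cannot pass the height of $v$ unnoticed. But any queue entry that is no higher than $v$ serves this purpose.

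Our entries are \emph{lakes}: connected sets of $k$ unsettled vertices, keyed by a level that bounds their heights. The \emph{basin} of $v$ is the connected region of unsettled vertices around $v$ that are no higher than $v$. A $k$-step local search started in the basin either scans $v$, or finds a lake in the basin that can stand in for $v$. Three facts turn this into an algorithm.
\begin{itemize}
\item If two lakes overlap, the lower one can stand in for every vertex that the higher one does. So the lakes in the queue can be kept disjoint.
\item Relaxing an edge needs no repair, because the head inherits the stand-in of the tail. Settling a vertex may cut basins apart, but searches from its neighbors repair this. So there are only $O(m)$ local searches.
\item The lowest lake can be settled as a whole. So the queue is asked for its minimum only $O(m/k)$ times.
\end{itemize}
The searches still insert and delete $O(m)$ lakes, too many for an ordinary heap. We therefore use a queue that sorts lazily, and disjointness lets us spread its sorting cost over $k$ vertices per lake. The total time is $O(m(k\log k+\log\log n+(\log n)/k))$.

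\subsection{Related Works}

The principle that a local search either finishes or finds $k$ vertices to share the cost of sorting comes from~\cite{DMMSY25}. The closest work to ours is~\cite{DMSY26}. Inside each recursive call, it uses local Dijkstra searches to form connected groups and keeps one queue entry per group, following the bottleneck path algorithm of Duan, Lyu, Wu and Xie~\cite{DLWX18}. We maintain a single family of groups for the whole run. Settling many vertices per step with the help of nearby vertices is also the basis of the parallel algorithms in~\cite{Spe97,BGST16}. Our local search resembles the bounded tree growing of Fredman and Tarjan~\cite{FT87}, and the flooding used for area closings in image processing~\cite{Vin93}.

Up to small changes, our queue is the lazy partition heap of Brodal, Iacono, Rysgaard and Wild~\cite{BIRW26}, whose concatenation rule is adapted from the lazy search trees of Sandlund and Wild~\cite{SW20}. What we add is an amortized analysis under which deleting lakes is cheap (Lemma~\ref{lem:opened}).

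For undirected graphs the sorting barrier was first broken in~\cite{DMSY23}. Faster randomized algorithms for that case appear in~\cite{KR26,GH26}.

\section{Preliminaries}

Let $G=(V,E)$ be the input graph, $w_{uv}\ge 0$ the weight of the edge $(u,v)$, and $d(v)$ the distance from $s$ to $v$. As in~\cite{DMMSY25}, all vertices are taken to be reachable from $s$, so $n\le m+1$. We discard loops and all but the lightest of any parallel edges, so $m\le n^2$. Logarithms are binary.

Two vertices are \emph{neighbors} if an edge joins them in either direction. The word \emph{connected} always refers to this undirected relation.

\paragraph{Constant-Degree Graph.}
We apply the usual reduction (see~\cite{Fre83,DMMSY25}). A vertex with $j\ge2$ incident edges becomes a directed cycle of $j$ copies joined by zero-weight edges, and each copy takes over one of the $j$ edges. This takes $O(m)$ time and preserves distances. From now on $G$ is the resulting graph. It has $N=O(m)$ vertices, each with at most three incident edges, and $\log N=O(\log n)$.

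\paragraph{Comparison-Addition Model.}
Weights and their sums can be added and compared at unit cost, and are not used in any other way. Pointers, indices and counters are handled as usual.

\paragraph{Labels Used in the Algorithm.}
Each vertex $v$ has a \emph{label} $\lab{v}$, which starts at $0$ for $s$ and at $\infty$ for the others. Labels are changed only by the operation
\[
\textsc{Scan}(u):\qquad \lab{v}\gets\min\{\lab{v},\ \lab{u}+w_{uv}\}\quad\text{for every edge }(u,v).
\]
Thus labels never increase, and $\lab{v}\ge d(v)$. A vertex $u$ is \emph{active} if $\lab{u}+w_{uv}<\lab{v}$ for some edge $(u,v)$. A vertex is inactive just after it is scanned, and it can become active again only through a decrease of its own label. If no vertex is active, then $\lab{v}=d(v)$ for all $v$, by induction along a shortest path to $v$.

\section{The Main Result}

\subsection{The Algorithm}

The algorithm has one parameter, an integer $k\ge2$.

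\begin{lemma}[Main Lemma]\label{lem:main}
Algorithm~\ref{alg:main} computes all distances from $s$ in time
\[
O\Bigl(N\Bigl(k\log k+\log\log N+\frac{\log N}{k}\Bigr)\Bigr).
\]
\end{lemma}

The two bounds of Theorem~\ref{thm:main} follow by taking $k=\Theta(\log^{1/3}N)$ and $k=\Theta(\sqrt{\log N/\log\log N})$.

\paragraph{Finding Lakes.}
The algorithm marks vertices as \emph{settled} one by one, starting with none. A \emph{lake} is a pair $(X,\lambda)$, where $X$ is a connected set of exactly $k$ unsettled vertices whose labels are all at most $\lambda$. We call $\lambda$ its \emph{level}. The level may be $\infty$, and it is not updated when labels decrease.

The \emph{basin} $C(v)$ of an unsettled vertex $v$ is the connected component containing $v$ in the subgraph induced by
\[
\{u : u\text{ is unsettled and }\lab{u}\le\lab{v}\}.
\]
Basins appear only in the analysis. Since lakes are connected,
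\begin{equation}\label{eq:meet}
\text{a lake of level at most $\lab{v}$ that meets $C(v)$ is contained in $C(v)$.}
\end{equation}

Algorithm~\ref{alg:flood} grows a set $X$ from an unsettled vertex $x$, always adding a lowest unsettled neighbor. It scans the new vertex unless that vertex lies strictly below the current level.

\begin{algorithm}[H]
\caption{Finding a Lake}\label{alg:flood}
\begin{algorithmic}[1]
\Function{Flood}{$x$}
  \State $X\gets\emptyset$; $H\gets\{x\}$; $\lambda\gets0$
  \While{$|X|<k$ and $H\neq\emptyset$}
    \State move a vertex $u$ of minimum label from $H$ to $X$
    \State add to $H$ the unsettled neighbors of $u$ that are not in $X\cup H$
    \If{$\lab{u}\ge\lambda$}
      \State $\lambda\gets\lab{u}$; $\textsc{Scan}(u)$
    \EndIf
  \EndWhile
  \State \Return $(X,\lambda)$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Finding Lakes]\label{lem:flood}
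$\textsc{Flood}(x)$ takes $O(k\log k)$ time. When it returns $(X,\lambda)$:
\begin{itemize}
\item[(a)] $x\in X$, and if $|X|=k$ then $(X,\lambda)$ is a lake;
\item[(b)] if $v$ is an unsettled active vertex with $x\in C(v)$, then $|X|=k$ and $\lambda\le\lab{v}$.
\end{itemize}
\end{lemma}

\begin{proof}
Keep $H$ in a binary heap. It has $O(k)$ elements, and each of the at most $k$ iterations performs $O(1)$ heap operations. This gives the time bound.

The set $X$ is connected and consists of unsettled vertices. The level $\lambda$ never decreases, and it is raised as needed to cover each vertex that joins $X$. This proves (a). A scan writes only labels that are at least the current $\lambda$, so the label of a vertex does not change after it joins $X$.

For (b), let $\beta=\lab{v}$ and $C=C(v)$, both taken on return. Suppose that $|X|<k$ or $\lambda>\beta$. In the first case $H$ became empty, and in the second its minimum label once exceeded $\beta$. So there is a first test of the loop condition at which $H$ has no vertex of label at most $\beta$. Call this moment $\tau$.

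Up to $\tau$ we have $\lambda\le\beta$. If there is another iteration, it raises $\lambda$ above $\beta$, so every label written after $\tau$ exceeds $\beta$. Hence the vertices of $C$ already have labels at most $\beta$ at moment $\tau$, and none of them is then in $H$. But $C$ is connected and contains $x$, while $X\cup H$ contains $x$ and all unsettled neighbors of $X$. Therefore $C\subseteq X$ at moment $\tau$.

In particular $v$ joined $X$ before $\tau$, with label $\beta\ge\lambda$, and so it was scanned. Its label has not changed since, so $v$ is inactive, a contradiction.
\end{proof}

\paragraph{The Queue.}
We store disjoint lakes in a priority queue $\Q$, following~\cite{BIRW26}. The \emph{key} of a lake is its level, with ties broken by time of insertion. The key space is divided into consecutive intervals, and the lakes with keys in the $i$-th interval form the \emph{bucket} $Q_i$. A bucket is an unsorted doubly linked list together with its size. An array holds the buckets $Q_1,\dots,Q_r$ and their endpoints in order. At the start there is one empty bucket.

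To insert or delete a given lake, we find its bucket by binary search and update the list and the size. The operation \textsc{FindMin}, called only on a non-empty queue, has three steps.
\begin{enumerate}
\item Discard the leading empty buckets and give their intervals to the first non-empty bucket. We say that this bucket is \emph{opened}.
\item While the first bucket has $p>1$ lakes, split it at its median key into a bucket with the $\lceil p/2\rceil$ smallest and a bucket with the rest.
\item Sweep over the buckets, starting from $i=1$, while $Q_{i+1}$ exists. If
$|Q_i|+|Q_{i+1}|\le|Q_1|+\dots+|Q_{i-1}|$,
concatenate $Q_i$ and $Q_{i+1}$ into a new $Q_i$; otherwise increase $i$. Then rebuild the array and return the only lake of $Q_1$, without deleting it.
\end{enumerate}
A bucket ceases to exist when it is discarded, opened or concatenated. The buckets that result from the opened bucket or from concatenations are \emph{born} at the end of the call. The interval of a bucket stays fixed while the bucket exists.

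\begin{lemma}[Queue]\label{lem:queue}
The queue has the following properties.
\begin{itemize}
\item[(a)] Between operations there are at most $2\log N+2$ buckets.
\item[(b)] A bucket $Q$ is born with at most $f(Q)+1$ lakes, where $f(Q)$ is the number of lakes in earlier buckets at its birth.
\item[(c)] Insertion and deletion take $O(\log\log N)$ time. \textsc{FindMin} takes $O(q+\log N)$ time, where $q$ is the size of the opened bucket.
\end{itemize}
\end{lemma}

\begin{proof}
Only \textsc{FindMin} changes the number of buckets. At its end let $\sigma_i=|Q_1|+\dots+|Q_i|$. Once the sweep has left position $i$, the first $i$ buckets are fixed and $Q_{i+1}$ can only grow. Hence $\sigma_{i+1}>2\sigma_{i-1}$ for $1\le i<r$. Since $\sigma_1=1$ and $\sigma_r\le N$, (a) follows.

A newborn bucket is the singleton $Q_1$, or the upper part of a split, or the result of a concatenation. In the last two cases its size is at most $f(Q)$ by construction. This proves (b).

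The splits of step 2 take linear time each on geometrically decreasing sizes, so $O(q)$ in total, and they add $O(\log N)$ buckets. Together with (a), this gives (c).
\end{proof}

\paragraph{The Main Loop.}
Algorithm~\ref{alg:main} also keeps a \emph{clock} $T$ and a set $P$ of unsettled \emph{pending} vertices, from which a search is still due. A vertex $u$ is \emph{ripe} if $\lab{u}\le T$.

\begin{algorithm}[H]
\caption{Single-Source Shortest Paths}\label{alg:main}
\begin{algorithmic}[1]
\State $T\gets0$; $P\gets\{s\}$; $\Q\gets\emptyset$
\While{$P\neq\emptyset$ or $\Q\neq\emptyset$}
  \If{$P\neq\emptyset$}
    \State choose any $x\in P$; $(X,\lambda)\gets\textsc{Flood}(x)$
    \If{$X$ contains a ripe vertex $u$}
      \State $\textsc{Settle}(u)$
    \Else
      \State remove $x$ from $P$ \label{line:remove}
      \If{$|X|=k$ and every lake of $\Q$ that meets $X$ has level greater than $\lambda$}
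        \State delete from $\Q$ the lakes that meet $X$, and insert $(X,\lambda)$ \label{line:insert}
      \EndIf
    \EndIf
  \Else
    \State $(X,\lambda)\gets\Q.\textsc{FindMin}()$; $T\gets\lambda$ \label{line:clock}
    \State $\textsc{Settle}(u)$ for each $u\in X$
  \EndIf
\EndWhile
\Statex
\Procedure{Settle}{$u$}
  \State $\textsc{Scan}(u)$
  \State mark $u$ as settled; if a lake of $\Q$ contains $u$, delete that lake \label{line:mark}
  \State $P\gets(P\setminus\{u\})\cup\{\text{unsettled neighbors of }u\}$ \label{line:wake}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Observations and Discussions on the Algorithm}

Four facts can be read directly from the code.
\begin{itemize}
\item[(O1)] \emph{The members of $\Q$ are pairwise disjoint lakes.} Labels only decrease, a lake is deleted when one of its vertices is settled, and line~\ref{line:insert} deletes the lakes that meet the new one.
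\item[(O2)] \emph{The clock never decreases, so a ripe vertex stays ripe.} Indeed, every queued lake has level at least $T$: it has no ripe vertex when it is inserted, and $T$ is only ever moved to the minimum level.
\item[(O3)] \emph{Only ripe vertices are settled, and only lakes without ripe vertices are inserted.}
\item[(O4)] \emph{There are at most $N/k$ calls of \textsc{FindMin} and at most $4N+1$ calls of \textsc{Flood}.} No vertex is settled twice, and each \textsc{FindMin} is followed by settling $k$ vertices. Each \textsc{Flood} is followed by settling a vertex or by removing one from $P$, and there are at most $3N+1$ additions to $P$.
\end{itemize}
By (O4) the algorithm terminates. It remains to show that no vertex is active at the end, and that the opened buckets are small in total. These two arguments are independent of each other.

\subsection{Correctness Analysis}

A \emph{guard} of an unsettled vertex $v$ is either a pending vertex in $C(v)$, or a queued lake of level at most $\lab{v}$ contained in $C(v)$.

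\begin{lemma}[Guards]\label{lem:guard}
Between iterations of Algorithm~\ref{alg:main}, every active vertex $v$ is unsettled, satisfies $\lab{v}\ge T$, and has a guard.
\end{lemma}

\begin{proof}
At the start only $s$ can be active, and it is its own guard. The state changes by steps of four kinds, and we check that each preserves the statement.

\emph{Scanning a vertex $u$, in \textsc{Flood} or in \textsc{Settle}.}
Suppose the scan lowers the label of $v$. Then $u$ was active, so it is unsettled, $\lab{u}\ge T$, and it has a guard. The new label of $v$ is at least $\lab{u}\ge T$. The old label was larger, so $v$ was not ripe, and it is unsettled by (O2) and (O3). As $v$ is a neighbor of $u$ with $\lab{v}\ge\lab{u}$, we have $C(v)\supseteq C(u)$, and the guard of $u$ guards $v$. An active vertex whose label is unchanged was active before, and it keeps its guard because its basin can only grow.

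\emph{Settling $u$ after its scan (lines~\ref{line:mark}--\ref{line:wake}).}
Let $v$ be active. Then $v\neq u$, as $u$ has just been scanned. If $u\notin C(v)$, neither the basin of $v$ nor its guard is affected. Otherwise take a simple path from $v$ to $u$ inside $C(v)$, ignoring directions. The vertex just before $u$ on this path stays in the basin of $v$ and becomes pending, so it guards $v$.

\emph{Removing $x$ from $P$ and updating $\Q$ (lines~\ref{line:remove}--\ref{line:insert}).}
Suppose an active vertex $v$ loses its guard. Then $(X,\lambda)$ is a lake of level at most $\lab{v}$ that meets $C(v)$. If the lost guard is $x$, this is Lemma~\ref{lem:flood}. If it is a deleted lake, it holds because that lake meets $X$ and has level greater than $\lambda$. By~\eqref{eq:meet}, $X\subseteq C(v)$, so $(X,\lambda)$ guards $v$ if it is inserted. If it is not inserted, some queued lake of level at most $\lambda$ meets $X$, and that lake guards $v$, again by~\eqref{eq:meet}.

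\emph{Advancing the clock (line~\ref{line:clock}).}
Here $P$ is empty, so every active vertex $v$ is guarded by a queued lake of level at most $\lab{v}$. The new $T$ is the minimum level, so $T\le\lab{v}$.
\end{proof}

When the algorithm stops, $P$ and $\Q$ are empty and there are no guards. By Lemma~\ref{lem:guard} no vertex is active, so $\lab{v}=d(v)$ for every vertex $v$, settled or not.

\subsection{Time Complexity Analysis}

A bucket is born large only if many lakes precede it. All these lakes must leave the queue before it is opened, and their vertices pay for the opening.

\begin{lemma}[Opened Buckets]\label{lem:opened}
The sizes of the opened buckets sum to $O(N+(N\log N)/k)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:queue}(b), the size of a bucket $Q$ at its opening is at most $f(Q)+1$ plus the number of insertions into $Q$. (For the initial bucket put $f=0$.) By (O4) there are $O(N)$ insertions and openings. So it suffices to bound the sum of $f(Q)$ over the opened buckets.

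Define the \emph{stage} of a vertex to be
\[
0\ \text{ if it is not ripe},\qquad
1\ \text{ if it is ripe and in a queued lake},\qquad
2\ \text{ otherwise}.
\]
By (O2) and (O3), stages never decrease. Let $\tau_j$ be the moment just after the $j$-th execution of line~\ref{line:clock}, and let $c_j$ be the number of vertices whose stage rises between $\tau_j$ and $\tau_{j+1}$. Then $\sum_j c_j\le2N$.

Let $Q$ be born in the $a$-th call of \textsc{FindMin} and opened in the $b$-th, and let $(Y,\mu)$ be one of the $f(Q)$ lakes that precede $Q$ at $\tau_a$. Its key lies below the interval of $Q$, and that interval contains the minimum key at $\tau_b$. So at $\tau_b$ the lake $(Y,\mu)$ has been deleted, and $\mu\le T$.

It follows that the stage of every $y\in Y$ rises between $\tau_a$ and $\tau_b$. If $y$ was in stage $0$ at $\tau_a$, it is ripe at $\tau_b$ because $\lab{y}\le\mu\le T$. Otherwise it was in stage $1$, and it reached stage $2$ when $(Y,\mu)$ was deleted. The $f(Q)$ lakes are disjoint and have $k$ vertices each, so
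\[
k\,f(Q)\le c_a+c_{a+1}+\dots+c_{b-1}.
\]
Sum this over the opened buckets. The term $c_j$ occurs only for buckets that exist at $\tau_j$, and there are at most $2\log N+2$ of those by Lemma~\ref{lem:queue}(a). Hence $k\sum_Q f(Q)\le 2N(2\log N+2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Correctness was shown after Lemma~\ref{lem:guard}. Keep $P$ as a doubly linked list, and let each vertex point to its entry in $P$ and to its queued lake, if it has them. The lakes that meet $X$ can then be found in $O(k)$ time. Writing and later erasing the pointers costs $O(k)$ per inserted lake.

By (O4) and Lemma~\ref{lem:flood}, all the work outside the queue takes $O(Nk\log k)$ time. There are $O(N)$ insertions and no more deletions, and by Lemma~\ref{lem:queue}(c) they take $O(N\log\log N)$ time. By Lemmas~\ref{lem:queue}(c) and~\ref{lem:opened}, the at most $N/k$ calls of \textsc{FindMin} take $O(N+(N\log N)/k)$ time. Weights and labels are added in \textsc{Scan} and are otherwise only copied and compared.
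\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The $O(m\log^{2/3}n)$ bound does not even need the binary heap. If $H$ is an unsorted list, \textsc{Flood} takes $O(k^2)$ time, which is $O(\log^{2/3}N)$ for $k=\Theta(\log^{1/3}N)$.
\end{remark}

\begin{remark}\label{rem:dense}
As in~\cite{DMSY26}, one can reduce the degrees only to $\delta=3+\lfloor\min\{m/n,\log\log n\}\rfloor$, by letting each copy of a vertex take up to $\delta-2$ of its edges. The graph then has $N=O(m/\delta)$ vertices and $O(m)$ edges. The degree bound was used only for the number and the cost of the searches and the cost of \textsc{Settle}. There are now $O(m)$ searches, and each takes $O(k\delta+k\log(k\delta))$ time if $H$ is a Fibonacci heap (constant amortized time for insertion and decrease-key, logarithmic for extraction~\cite{FT87}). Settling inspects $O(m)$ edges in total, and the queue takes $O(m\log\log n+(N\log n)/k)$ time. With $k=\Theta(\sqrt{\log n/(\delta\log\log n)})$, the total is
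\[
O\bigl(m\sqrt{\log n\log\log n/\delta}\bigr)=O\bigl(m\sqrt{\log n}+\sqrt{mn\log n\log\log n}\bigr).
\]
\end{remark}

\end{document}
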